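\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the quantitative Gidas-Ni-Nirenberg Theorem]{A short proof of the quantitative\\ Gidas-Ni-Nirenberg Theorem,\\ with the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciraolo, Cozzi, Perugini \& Pollastro showed that positive solutions of the Dirichlet problem for~$-\Delta u = \kappa(x) f(u)$ in a ball are radial and decreasing up to an error bounded by some power of a deficit of~$\kappa$. We give a short proof of their theorem, in which one explicit barrier replaces the ABP estimate, the weak Harnack inequality, and the maximum principle in narrow domains. The proof also shows that the error is linear in the deficit, which is optimal.
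\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let~$B_1$ be the open unit ball of~$\R^n$, with~$n \ge 2$, and consider the problem
\begin{equation} \label{prob}
\begin{cases}
- \Delta u = \kappa f(u) & \quad \mbox{in } B_1, \\
u > 0 & \quad \mbox{in } B_1, \\
u = 0 & \quad \mbox{on } \partial B_1.
\end{cases}
\end{equation}
By a solution we always mean a function of class~$C^2(B_1) \cap C^0(\overline{B_1})$. The basic symmetry result for~\eqref{prob} is due to Gidas, Ni \& Nirenberg.

\begin{theorem}[\cite{GNN79}]
If~$\kappa \equiv 1$ and~$f$ is locally Lipschitz on~$[0, +\infty)$, then every solution of~\eqref{prob} is a strictly decreasing function of~$|x|$.
\end{theorem}

Its proof rests on the moving planes of Alexandrov~\cite{A62} and Serrin~\cite{S71}, and was later streamlined by Berestycki \& Nirenberg~\cite{BN91} by means of the maximum principle in sets of small measure. For~$f \ge 0$, the conclusion persists when~$\kappa$ is radial and non-increasing~\cite[Theorem~$1'$]{GNN79}.

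The stability of this symmetry was studied by Rosset~\cite{R94} for perturbations of the domain, and by Ciraolo, Cozzi, Perugini \& Pollastro~\cite{CCPP24} for perturbations of the equation. The latter authors work with the \emph{deficit}
$$
\defi(\kappa) := \| \nabla^T \kappa \|_{L^\infty(B_1)} + \| (\partial_r \kappa)_+ \|_{L^\infty(B_1)},
$$
built from the radial derivative~$\partial_r := \frac{x}{|x|} \cdot \nabla$ and the tangential gradient~$\nabla^T := \nabla - \frac{x}{|x|} \partial_r$. Their main result reads as follows.

\begin{theorem}[{\cite[Theorem~1.2]{CCPP24}}] \label{thmCCPP}
Assume that~$f \ge 0$ is locally Lipschitz on~$[0, +\infty)$, that~$\kappa \ge 0$ belongs to~$C^1(\overline{B_1})$, and that~$u$ is a solution of~\eqref{prob} with
\begin{equation} \label{size}
\frac{1}{C_0} \le \| u \|_{L^\infty(B_1)} \le C_0,
\end{equation}
where~$C_0 \ge 1$. There are~$\alpha \in (0, 1]$ and~$C > 0$, determined by~$n$,~$C_0$,~$\| f \|_{C^{0, 1}([0, C_0])}$, and~$\| \kappa \|_{L^\infty(B_1)}$, such that
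$$
|u(x) - u(y)| \le C \defi(\kappa)^\alpha \quad \mbox{and} \quad \partial_r u(x) < C \defi(\kappa)^\alpha \quad \mbox{whenever } 0 < |x| = |y| < 1.
$$
\end{theorem}

The proof in~\cite{CCPP24} belongs to the line of quantitative moving planes arguments opened by Aftalion, Busca \& Reichel~\cite{ABR99}; see also Ciraolo, Magnanini \& Vespri~\cite{CMV16}. It spreads positivity by iterating the weak Harnack inequality along chains of balls, controls the remaining boundary layer with the ABP estimate, and obtains the monotonicity from a separate argument in thin slabs. The exponent~$\alpha$ is inherited from the Harnack constant, and its best value is left there as an open question. Harnack inequalities play the same role in the subsequent works of Ciraolo, Cozzi \& Gatti~\cite{CCG25} in~$\R^n$, of Gatti~\cite{G25} on the~$p$-Laplacian, and of Shen \& Xie~\cite{SX26} on the fractional Laplacian. For perturbations of the domain, an approach through integral identities is due to Dipierro, Gon\c{c}alves da Silva, Poggesi \& Valdinoci~\cite{DGPV24}.

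The purpose of this note is to prove Theorem~\ref{thmCCPP} using only the weak maximum principle and the global gradient estimate for Poisson's equation. Symmetry and monotonicity come out together, as two cases of a single inequality.

\begin{theorem} \label{mainthm}
Under the assumptions of Theorem~\ref{thmCCPP}, there are~$C, c > 0$, determined by~$n$,~$C_0$,~$\| f \|_{C^{0, 1}([0, C_0])}$, and~$\| \kappa \|_{L^\infty(B_1)}$, such that
\begin{equation} \label{twopoint}
u(x) - u(y) \le C \defi(\kappa) \, |x - y| - c \left( |x|^2 - |y|^2 \right) \quad \mbox{whenever } |y| \le |x| < 1.
\end{equation}
In particular,
\begin{equation} \label{linear}
|u(x) - u(y)| \le 2 C \defi(\kappa) \quad \mbox{and} \quad \partial_r u(x) \le C \defi(\kappa) - 2 c |x|
\end{equation}
whenever~$0 < |x| = |y| < 1$, so that Theorem~\ref{thmCCPP} holds with~$\alpha = 1$.
\end{theorem}

The linear rate is optimal in both estimates (Remark~\ref{sharprem}). The deficit is not required to be small or positive at any point of the proof, so the qualitative result of~\cite{GNN79} is not used.

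The idea is the following. Let~$w_\lambda$ be the difference between the reflection of~$u$ across~$\{ x_n = \lambda \}$ and~$u$ itself. Since~$u \ge a (1 - |x|^2)$ for some~$a > 0$, we have~$w_\lambda \ge 4 a \lambda (x_n - \lambda)$ on the \emph{entire} boundary of the cap~$B_1 \cap \{ x_n > \lambda \}$. This bound depends on~$x_n$ only, and hence it can be carried to the interior by a barrier of one variable. The result is a gain of order~$\lambda$ against a loss of order~$\defi(\kappa)$, so the plane cannot stop until~$\lambda$ is at most a multiple of~$\defi(\kappa)$.

Several ingredients are borrowed. The preliminary bounds in Step~1 below are also the starting point of~\cite{CCPP24}, where a one-dimensional barrier (a sine, in a thin slab) is used once the planes have been moved. Starting and continuing the motion through the sign of a derivative goes back to~\cite{S71, GNN79}. The quadratic term of our barrier comes from the classical proof of gradient estimates by reflection~\cite[Section~3.4]{GT01}. What we add is the comparison on the whole cap described above.

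The other two stability theorems of~\cite{CCPP24} follow from the same argument, again with exponent~$1$. The first one,~\cite[Theorem~1.3]{CCPP24}, allows~$f$ to change sign.

\begin{theorem} \label{signthm}
In Theorem~\ref{mainthm}, drop the assumption~$f \ge 0$ and replace~\eqref{size} by the condition~$C_0^{-1} (1 - |x|) \le u(x) \le C_0$ in~$B_1$. Then~\eqref{twopoint} and~\eqref{linear} hold with~$\osc_{B_1} \kappa$, and hence also with~$2 \| \nabla \kappa \|_{L^\infty(B_1)}$, in place of~$\defi(\kappa)$.
\end{theorem}

The second one,~\cite[Theorem~1.5]{CCPP24}, concerns the equation
\begin{equation} \label{geneq}
- \Tr(A D^2 u) + b \cdot \nabla u = g(\cdot, u) \quad \mbox{in } B_1.
\end{equation}

\begin{theorem} \label{genthm}
Let~$\theta \in (0, 1)$ and~$\Lambda, C_0 \ge 1$. Suppose that~$A$ is symmetric with~$A \ge \Lambda^{-1} I_n$, that~$g \ge 0$, and that the~$C^{1, \theta}$ norms of~$A$ and~$b$ on~$\overline{B_1}$ and of~$g$ on~$\overline{B_1} \times [0, C_0]$ are at most~$\Lambda$. If~$u$ is a positive solution of~\eqref{geneq} which vanishes on~$\partial B_1$ and satisfies~\eqref{size}, then~\eqref{twopoint} and~\eqref{linear} hold with
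$$
\mathcal{D} := \| A - I_n \|_{L^\infty(B_1)} + \| b \|_{L^\infty(B_1)} + \sup_{s \in [0, C_0]} \defi \big( g(\cdot, s) \big)
$$
in place of~$\defi(\kappa)$ and with~$C, c > 0$ determined by~$n$,~$\theta$,~$\Lambda$, and~$C_0$.
\end{theorem}

Section~\ref{prelsec} contains the tools we need and Section~\ref{mainsec} the proof of Theorem~\ref{mainthm}. Theorems~\ref{signthm} and~\ref{genthm} are deduced in Section~\ref{extsec}.

\section{Preliminary results} \label{prelsec}

\noindent
Two textbook facts enter the proof of Theorem~\ref{mainthm}. One is the weak maximum principle~\cite[Theorem~3.3]{GT01}: if~$\Omega$ is a bounded domain,~$M \ge 0$ is a constant, and~$v \in C^2(\Omega) \cap C^0(\overline{\Omega})$ satisfies~$-\Delta v + M^2 v \ge 0$ in~$\Omega$ and~$v \ge 0$ on~$\partial \Omega$, then~$v \ge 0$ in~$\Omega$. The other is the gradient estimate: if~$v \in C^2(B_1) \cap C^0(\overline{B_1})$ vanishes on~$\partial B_1$ and has bounded Laplacian, then
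\begin{equation} \label{gradest}
v \in C^1(\overline{B_1}) \quad \mbox{and} \quad \| \nabla v \|_{L^\infty(B_1)} \le C_n \| \Delta v \|_{L^\infty(B_1)},
\end{equation}
with~$C_n$ dimensional (for instance, by~\cite[Theorem~9.15 and Lemma~9.17]{GT01} and Morrey's embedding).

We also need a uniform Hopf lemma. Bounds of this kind are well known, see~\cite[Lemma~3.2]{BC98} or~\cite[Section~3, Step~1]{CCPP24}. In the ball, a function modeled on the Poisson kernel gives a quick proof.

\begin{lemma} \label{hopflem}
Let~$v \in C^2(B_1) \cap C^1(\overline{B_1})$ be superharmonic and vanish on~$\partial B_1$. If~$\max v \ge 2 h > 0$ and~$|\nabla v| \le K$ in~$B_1$, then
$$
v(x) \ge h \left( \frac{h}{2 K} \right)^{\! n} \left( 1 - |x|^2 \right) \quad \mbox{for all } x \in \overline{B_1}.
$$
\end{lemma}

\begin{proof}
Let~$p$ be a maximum point of~$v$ and~$r := h / K$. The gradient bound gives~$1 - |p| \ge 2 r$ and~$v \ge h$ in~$\overline{B_r(p)}$, which settles the claim in this ball. For~$x \ne p$, the function~$\psi(x) := (1 - |x|^2) |x - p|^{-n}$ satisfies
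$$
\Delta \psi(x) = 2 n \, \frac{- |x - p|^2 + 2 x \cdot (x - p) + 1 - |x|^2}{|x - p|^{n + 2}} = 2 n \, \frac{1 - |p|^2}{|x - p|^{n + 2}} \ge 0.
$$
As~$v \ge h r^n \psi$ on~$\partial B_1 \cup \partial B_r(p)$, the same is true in~$B_1 \setminus \overline{B_r(p)}$ by the maximum principle. We conclude since~$|x - p| \le 2$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}} \label{mainsec}

\noindent
In this section~$a$,~$c$,~$M$,~$C_1$, and~$C_2$ are positive constants determined by the quantities listed in the statement.

\subsection*{Step 1: Three properties of the solution}

By~\eqref{gradest} and~\eqref{size},
\begin{equation} \label{P1}
u \in C^1(\overline{B_1}) \quad \mbox{and} \quad |\nabla u| \le C_1 \quad \mbox{in } \overline{B_1}.
\end{equation}
Since~$\kappa f(u) \ge 0$, Lemma~\ref{hopflem} applies with~$h = 1 / (2 C_0)$ and~$K = C_1$, giving
\begin{equation} \label{P2}
u(x) \ge a \left( 1 - |x|^2 \right) \quad \mbox{for all } x \in \overline{B_1}.
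\end{equation}
If~$|y| \le |x| < 1$, we can go from~$y$ to~$x$ along an arc of~$\partial B_{|y|}$ of length at most~$\pi$, followed by an outward radial segment of length at most~$1$. Thus~$\kappa(x) - \kappa(y) \le \pi \defi(\kappa)$. Writing
$$
\Delta u(y) - \Delta u(x) = \kappa(x) \big( f(u(x)) - f(u(y)) \big) + \big( \kappa(x) - \kappa(y) \big) f(u(y))
$$
and using that~$f \ge 0$, we find
\begin{equation} \label{P3}
\Delta u(y) - \Delta u(x) \le M^2 |u(y) - u(x)| + \varepsilon \quad \mbox{whenever } |y| \le |x| < 1,
\end{equation}
with~$M^2 := 1 + \| \kappa \|_{L^\infty(B_1)} \| f \|_{C^{0, 1}([0, C_0])}$ and~$\varepsilon := \pi \| f \|_{C^{0, 1}([0, C_0])} \defi(\kappa)$.

From now on we only use~\eqref{P1},~\eqref{P2},~\eqref{P3}, and the vanishing of~$u$ on~$\partial B_1$. All these properties are invariant under rotations.

\subsection*{Step 2: A barrier on the whole cap}

For~$\lambda \in [0, 1]$ and~$x = (x', x_n)$, set
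$$
\Sigma_\lambda := B_1 \cap \{ x_n > \lambda \}, \qquad x^\lambda := (x', 2 \lambda - x_n), \qquad w_\lambda(x) := u(x^\lambda) - u(x).
$$
We abbreviate~$t := x_n - \lambda$. If~$x \in \overline{B_1}$ and~$x_n \ge \lambda$, then~$t \in [0, 1]$ and
\begin{equation} \label{geom}
|x - x^\lambda| = 2 t, \qquad |x|^2 - |x^\lambda|^2 = 4 \lambda t.
\end{equation}
In particular~$|x^\lambda| \le |x|$, and~$w_\lambda(x)$ is well defined. Let~$c := a M / \sinh M$. We claim that, for every~$\lambda \in [0, 1)$ and~$m \ge 0$,
\begin{equation} \label{key}
w_\lambda \ge - m \ \mbox{ in } \Sigma_\lambda \quad \Longrightarrow \quad w_\lambda \ge \left( 4 c \lambda - \frac{\varepsilon}{2} - M^2 m \right) t \ \mbox{ in } \Sigma_\lambda.
\end{equation}

Put~$E := \frac{\varepsilon}{2} + M^2 m$. If~$w_\lambda \ge - m$, then~$|w_\lambda| \le w_\lambda + 2 m$, and~\eqref{P3} with~$y = x^\lambda$ gives
$$
- \Delta w_\lambda + M^2 w_\lambda \ge - 2 E \quad \mbox{in } \Sigma_\lambda.
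$$
Moreover,
$$
w_\lambda \ge 4 a \lambda t \quad \mbox{on } \partial \Sigma_\lambda.
$$
Indeed, both sides vanish on the flat part of the boundary, while on the spherical part~$w_\lambda(x) = u(x^\lambda) \ge a (1 - |x^\lambda|^2) = 4 a \lambda t$, by~\eqref{P2} and~\eqref{geom}. Now consider
$$
\varphi := 4 a \lambda \, \frac{\sinh (M t)}{\sinh M} - E \, t (1 - t).
$$
For~$t \in [0, 1]$ we have~$M t \le \sinh (M t) \le t \sinh M$ by convexity, and so
$$
(4 c \lambda - E) \, t \le \varphi \le 4 a \lambda t \qquad \mbox{and} \qquad - \Delta \varphi + M^2 \varphi = - 2 E - M^2 E \, t (1 - t) \le - 2 E.
$$
The maximum principle yields~$w_\lambda \ge \varphi$ in~$\Sigma_\lambda$, and~\eqref{key} follows.

\subsection*{Step 3: Locating the critical plane}

On the compact set~$\mathcal{K} := \{ (x, \lambda) \in \overline{B_1} \times [0, 1] : x_n \ge \lambda \}$ we can write
$$
w_\lambda(x) = (x_n - \lambda) \, q(x, \lambda), \quad \mbox{where} \quad q(x, \lambda) := - 2 \int_0^1 \partial_n u \big( x + s (x^\lambda - x) \big) \, ds
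$$
is continuous by~\eqref{P1}. The set~$\{ q \le 0 \} \subset \mathcal{K}$ is compact and contains~$(e_n, 0)$, because~$u(\pm e_n) = 0$. Choose a point~$(x_\star, \lambda_\star)$ in it with~$\lambda_\star$ as large as possible. The only point of~$\mathcal{K}$ with~$\lambda = 1$ is~$(e_n, 1)$, and~$q(e_n, 1) = - 2 \partial_n u(e_n) \ge 4 a > 0$ by~\eqref{P2}. Hence~$\lambda_\star < 1$ and~$x_\star \in \overline{\Sigma_{\lambda_\star}}$.

By maximality,~$w_\lambda > 0$ in~$\Sigma_\lambda$ for all~$\lambda \in (\lambda_\star, 1)$, and therefore~$w_{\lambda_\star} \ge 0$ in~$\Sigma_{\lambda_\star}$. Then~\eqref{key} with~$m = 0$ shows that~$q(\cdot, \lambda_\star) \ge 4 c \lambda_\star - \frac{\varepsilon}{2}$ in~$\Sigma_{\lambda_\star}$, and by continuity at~$x_\star$ as well. Since~$q(x_\star, \lambda_\star) \le 0$, we get
\begin{equation} \label{critical}
\lambda_\star \le \frac{\varepsilon}{8 c}.
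\end{equation}

\subsection*{Step 4: Almost symmetry and almost monotonicity}

For every~$\lambda \in [0, 1)$ we have~$w_\lambda \ge - 2 C_1 \lambda_\star$ in~$\Sigma_\lambda$. For~$\lambda \ge \lambda_\star$ this is contained in Step~3. If~$\lambda < \lambda_\star$ and~$x \in \Sigma_\lambda$, let~$\mu := \min \{ x_n, \lambda_\star \}$. Either~$x^\mu = x$, or~$\mu = \lambda_\star$ and~$x \in \Sigma_{\lambda_\star}$. In both cases~$u(x) \le u(x^\mu)$, whence
$$
w_\lambda(x) \ge u(x^\lambda) - u(x^\mu) \ge - 2 C_1 (\mu - \lambda) \ge - 2 C_1 \lambda_\star.
$$

In view of~\eqref{critical}, we may thus apply~\eqref{key} to all~$\lambda \in [0, 1)$ with~$m = C_1 \varepsilon / (4 c)$. By~\eqref{geom}, the outcome is
\begin{equation} \label{final}
u(x) - u(y) \le C_2 \, \varepsilon \, |x - y| - c \left( |x|^2 - |y|^2 \right), \qquad C_2 := \frac{1}{4} + \frac{M^2 C_1}{8 c},
\end{equation}
for~$x \in \Sigma_\lambda$ and~$y = x^\lambda$. Up to a rotation, every pair of distinct points with~$|y| \le |x| < 1$ is of this form: make~$x - y$ a positive multiple of~$e_n$ and take
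$$
\lambda := \frac{x_n + y_n}{2} = \frac{|x|^2 - |y|^2}{2 |x - y|} \in [0, x_n).
$$
This proves~\eqref{twopoint}. The first estimate in~\eqref{linear} is the case~$|x| = |y|$. For the second one, take~$y = s x$, divide by~$|x - y|$, and let~$s \to 1^-$. \qed

\begin{remark} \label{sharprem}
Let~$f \equiv 1$ and~$\kappa(x) = 1 + \eta x_n$ with~$\eta \in (0, 1]$, so that~$\defi(\kappa) = 2 \eta$. The solution of~\eqref{prob} is
$$
u(x) = \left( 1 - |x|^2 \right) \left( \frac{1}{2 n} + \frac{\eta x_n}{2 n + 4} \right),
$$
and it satisfies~\eqref{size} with~$C_0 = 2 n$. Since
$$
u \left( \frac{e_n}{2} \right) - u \left( - \frac{e_n}{2} \right) = \frac{3 \eta}{8 (n + 2)} \quad \mbox{and} \quad \lim_{s \to 0^+} \partial_r u(s e_n) = \frac{\eta}{2 n + 4},
$$
neither estimate in~\eqref{linear} holds with~$o(\defi(\kappa))$ in place of~$\defi(\kappa)$.
\end{remark}

\begin{remark}
The derivatives of~$\kappa$ served only to bound~$\kappa(x) - \kappa(y)$ in Step~1. Theorem~\ref{mainthm} is therefore true for any bounded~$\kappa \ge 0$, with~$\defi(\kappa)$ replaced by
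$$
\sup \big\{ \kappa(x) - \kappa(y) : |y| \le |x| < 1 \big\}.
$$
A deficit of order zero was already known to suffice for the almost symmetry~\cite[Remark~4.1]{CCPP24} and, in the fractional case, for a monotonicity estimate on finite differences~\cite{SX26}. Here it controls~$\partial_r u$ as well.
\end{remark}

\section{Proof of Theorems~\ref{signthm} and~\ref{genthm}} \label{extsec}

\noindent
Steps~2--4 derive~\eqref{final} from~\eqref{P1}--\eqref{P3}, so our task is to check these three properties.

\begin{proof}[Proof of Theorem~\ref{signthm}]
Property~\eqref{P1} follows from~\eqref{gradest}, and~\eqref{P2} holds by assumption with~$a = 1 / (2 C_0)$. The identity displayed before~\eqref{P3} gives~\eqref{P3} with the same~$M$ and with~$\varepsilon = \| f \|_{C^{0, 1}([0, C_0])} \osc_{B_1} \kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genthm}]
Constants now depend on~$n$,~$\theta$,~$\Lambda$, and~$C_0$. The global~$W^{2, p}$ theory~\cite[Theorems~9.13 and~9.15]{GT01} bounds~$u$, and hence~$g(\cdot, u)$, in~$C^1(\overline{B_1})$. The Schauder theory~\cite[Theorems~6.6 and~6.14]{GT01} then bounds~$u$ in~$C^2(\overline{B_1})$. In particular,~\eqref{P1} holds and
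$$
|\Delta u + g(\cdot, u)| = \left| \Tr \big( (A - I_n) D^2 u \big) - b \cdot \nabla u \right| \le C_3 \mathcal{D} =: \rho \quad \mbox{in } B_1,
$$
for a constant~$C_3 > 0$. Joining~$y$ to~$x$ as in Step~1, we see that~$g(x, s) - g(y, s) \le \pi \mathcal{D}$ for~$|y| \le |x| < 1$ and~$s \in [0, C_0]$. This gives~\eqref{P3} with~$M^2 = \Lambda$ and~$\varepsilon = \pi \mathcal{D} + 2 \rho$.

As for~\eqref{P2}, let~$a_0 \in (0, 1)$ be the coefficient provided by Lemma~\ref{hopflem} for~$h = 1 / (2 C_0)$ and~$K = C_1 + 1$. If~$\rho \le a_0$, the lemma applies to the superharmonic function~$u + \frac{\rho}{2 n} (1 - |x|^2)$ and yields~\eqref{P2} with~$a = a_0 / 2$. The conclusion then follows from~\eqref{final}. If~$\rho > a_0$, then~$\mathcal{D} > a_0 / C_3$, and it is enough to note that~$u(x) - u(y) + c (|x|^2 - |y|^2) \le (C_1 + 2 c) |x - y|$ by~\eqref{P1}.
\end{proof}

\begin{thebibliography}{99}

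\bibitem{ABR99}
A.~Aftalion, J.~Busca, W.~Reichel,
\emph{Approximate radial symmetry for overdetermined boundary value problems},
Adv. Differential Equations \textbf{4} (1999), 907--932.

\bibitem{A62}
A.~D.~Alexandrov,
\emph{A characteristic property of spheres},
Ann. Mat. Pura Appl. (4) \textbf{58} (1962), 303--315.

\bibitem{BN91}
H.~Berestycki, L.~Nirenberg,
\emph{On the method of moving planes and the sliding method},
Bol. Soc. Brasil. Mat. (N.S.) \textbf{22} (1991), 1--37.

\bibitem{BC98}
H.~Brezis, X.~Cabr\'e,
\emph{Some simple nonlinear PDE's without solutions},
Boll. Unione Mat. Ital. (8) \textbf{1-B} (1998), 223--262.

\bibitem{CCG25}
G.~Ciraolo, M.~Cozzi, M.~Gatti,
\emph{A quantitative study of radial symmetry for solutions to semilinear equations in~$\R^n$},
arXiv:2501.11595 (2025).

\bibitem{CCPP24}
G.~Ciraolo, M.~Cozzi, M.~Perugini, L.~Pollastro,
\emph{A quantitative version of the Gidas-Ni-Nirenberg Theorem},
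J. Funct. Anal. \textbf{287} (2024), no.~9, 110585; arXiv:2308.00409.

\bibitem{CMV16}
G.~Ciraolo, R.~Magnanini, V.~Vespri,
\emph{H\"older stability for Serrin's overdetermined problem},
Ann. Mat. Pura Appl. (4) \textbf{195} (2016), 1333--1345.

\bibitem{DGPV24}
S.~Dipierro, J.~Gon\c{c}alves da Silva, G.~Poggesi, E.~Valdinoci,
\emph{A quantitative Gidas-Ni-Nirenberg-type result for the~$p$-Laplacian via integral identities},
arXiv:2408.03522 (2024).

\bibitem{G25}
M.~Gatti,
\emph{Approximate radial symmetry for~$p$-Laplace equations via the moving planes method},
arXiv:2502.11759 (2025).

\bibitem{GNN79}
B.~Gidas, W.-M.~Ni, L.~Nirenberg,
\emph{Symmetry and related properties via the maximum principle},
Comm. Math. Phys. \textbf{68} (1979), 209--243.

\bibitem{GT01}
D.~Gilbarg, N.~S.~Trudinger,
\emph{Elliptic partial differential equations of second order},
Classics in Mathematics, Springer-Verlag, Berlin, 2001.

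\bibitem{R94}
E.~Rosset,
\emph{An approximate Gidas-Ni-Nirenberg theorem},
Math. Methods Appl. Sci. \textbf{17} (1994), 1045--1052.

\bibitem{S71}
J.~Serrin,
\emph{A symmetry problem in potential theory},
Arch. Rational Mech. Anal. \textbf{43} (1971), 304--318.

\bibitem{SX26}
Q.~Shen, J.~Xie,
\emph{A quantitative Gidas--Ni--Nirenberg theorem for the fractional Laplacian},
arXiv:2609.14618 (2026).

\end{thebibliography}

\end{document}
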